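\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BR}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ms}{ms}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{center}
{\LARGE A short proof of the stability theorem for\\[4pt]
projective modules over blowup rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $g,f_1,\ldots,f_r$ be a regular sequence in an affine algebra $R$ of
dimension $n\geq 3$ over a field $k$, and consider the blowup ring
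$A=R[f_1/g,\ldots,f_r/g]$. Suppose that $k$ is algebraically closed and that
$(n-1)!\neq 0$ in $k$. For a normal domain $R$, Murthy showed that stably
free $A$-modules of rank $n-1$ are extended from $R$ (\cite{Mu}, Theorem
2.10). Keshari allowed arbitrary $R$ and replaced free modules by extended
ones (\cite{K1}, Theorem 3.5). We give a simpler proof of his theorem
(\ref{main1}).

\begin{theorem}\label{A}
With $R$ and $A$ as above, let $k$ be algebraically closed, of
characteristic $0$ or at least $n$. Let $Q$ be a projective $R$-module of
rank $n-1$ and put $P'=Q\ot_R A$. Then $(A\op P')/vA$ is extended from $R$
for every $v\in\Um(A\op P')$.
\end{theorem}

Keshari also obtained a real version (\cite{K1}, Theorem 4.4), which has its
origin in work of Ojanguren and Parimala \cite{OP}. Our proof yields this
too, with one extra algebraic identity (\ref{main2}).

\begin{theorem}\label{B}
With $R$ and $A$ as above, let $k=\BR$ and suppose that no real maximal
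ideal of $R$ contains $g$. Let $Q$ be a projective $R$-module of rank
$\geq n-1$ and put $P'=Q\ot_R A$. Then $(A\op P')/vA$ is extended from $R$
for every $v\in\Um(A\op P')$.
\end{theorem}

The proof in \cite{K1} moves $v$ off the singular locus and produces regular
curves by Swan's Bertini theorem. It uses Suslin's results on $SK_1$ and
$K_1Sp$ of such curves, the cancellation theorems of Suslin \cite{Su2} and
Bhatwadekar \cite{Bh}, and a further statement extracted from the proof in
\cite{Bh}. The case $n=3$ is treated separately, by lifting symplectic
matrices. Over $\BR$ the argument is run again, with {\L}ojasiewicz's
inequality and a Bertini theorem that preserves positivity.

None of these steps or results is used here. The point is that the curve
need not be regular. On an arbitrary curve over $k(g)$, one norm equation
shows that $SK_1$ is divisible by $(n-1)!$, and a second shows that the
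orbit of a unimodular row is a Mennicke symbol. This settles the free case
for all $n$ and all $R$ at once. As $R$ may be reducible, the projective
case then follows by gluing two copies of $R$. Everything we quote is a
general theorem on Noetherian rings or a classical fact about curves and
fields; no cancellation theorem for affine algebras is assumed.

Several ideas come from earlier work. The plan of inverting $1+gR$, working
over $k(g)$ and patching is that of \cite{OP,Mu,K1}. The reduction to a
factorial row by means of a curve is Suslin's \cite{Su2}, and (\ref{div})
adapts to singular curves the transfer argument behind (\cite{Su2},
Proposition 1.4). The multiplicativity proved in (\ref{row}) takes the place
of his comparison of $K_1Sp$ with $SK_1$; related results on orbit groups
are in \cite{GR,Fa,Ban}. The gluing device is taken from Section 3 of
Keshari's later paper \cite{K2}, which uses Theorems \ref{A} and \ref{B} as
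inputs.

\section{Preliminaries}

Rings are commutative and Noetherian, and modules are finitely generated.
Let $P$ be a projective module over a ring $\Lambda$. We write $\Um(P)$ for
the set of $p\in P$ on which some linear form takes the value $1$, and
$\Um_d(\Lambda)$ for $\Um(\Lambda^d)$. The group $E(\Lambda\op P)$ is
generated by the automorphisms
$$(a,p)\mapsto(a,p+aq),\qquad (a,p)\mapsto(a+\varphi(p),p)
\qquad(q\in P,\ \varphi\in P^*).$$
These generators lift along any surjection of rings. A row is {\it
completable} if it is the first row of an invertible matrix. We put
$e=(1,0,\ldots,0)$.

The first result is a form of the Eisenbud--Evans theorem \cite{EE}; see
(\cite{BS}, Corollary 2.13). For $(a,p)=(1,0)$ it is Serre's splitting
theorem.

\begin{theorem}\label{ee}
If $(a,p)\in\Um(\Lambda\op P)$ and $P$ has rank $>\dim\Lambda_a$, then
$p+aq\in\Um(P)$ for some $q\in P$.
\end{theorem}

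The next is Lindel's (\cite{L}, Theorem 2.6). By (\cite{BBR}, Theorem 3.10),
it makes no difference whether $E$ is defined as above or by all
transvections.

\begin{theorem}\label{lindel}
Let $\Lambda$ be a polynomial ring over $\Lambda_0$. If $P$ has rank
$\geq\max(2,1+\dim\Lambda_0)$, then $\Um(\Lambda\op P)$ is a single orbit of
$E(\Lambda\op P)$.
\end{theorem}

We need Suslin's theorem on factorial rows (\cite{Su1}, Theorem 2).

\begin{theorem}\label{fact}
A unimodular row of the form $(x_0^{d!},x_1,\ldots,x_d)$ is completable.
\end{theorem}

The condition $\sr(\Lambda)\leq d+1$ means that the conclusion of (\ref{ee})
holds for all $(a,p)\in\Um(\Lambda\op\Lambda^{d+1})$. The following group
law is van der Kallen's (\cite{vdK2}, Theorem 4.1). The two relations are
MS4 and MS3 of (\cite{vdK3}, Section 3); see Lemma 3.1 there.

\begin{theorem}\label{vdk}
Let $d\geq2$ and $\sr(\Lambda)\leq d+1$. Then
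$\Um_{d+1}(\Lambda)/E_{d+1}(\Lambda)$ is an abelian group. For
$w\in\Lambda^d$ and unimodular rows $(x,w)$, $(y,w)$, the orbits satisfy

$(1)$ $\langle x,w\rangle+\langle y^2,w\rangle=\langle xy^2,w\rangle$,

$(2)$ $\langle x,w\rangle+\langle y,w\rangle=\langle xy,w\rangle$ if $x+y=1$.
\end{theorem}

We write $K_1$ additively. A {\it Mennicke symbol} on a ring $C$ is an
$E_2(C)$-invariant map $\mu$ from $\Um_2(C)$ to an abelian group such that
$\mu(xx',y)=\mu(x,y)+\mu(x',y)$. Let $\ms(x,y)\in SK_1(C)$ be the class of a
matrix in $\SL_2(C)$ with first row $(x,y)$. For the Bass--Kubota theorem,
which we state next, see (\cite{Ba}, Chapter VI, \S2) and (\cite{vdK1},
Section 1).

\begin{theorem}\label{bk}
If $\dim C\leq1$, then $\ms:\Um_2(C)\to SK_1(C)$ is a surjective Mennicke
symbol, and every Mennicke symbol on $C$ is the composite of $\ms$ with a
homomorphism.
\end{theorem}

Let $u$ be an automorphism of a $C$-module $M$ of finite projective
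dimension. By the resolution theorem (\cite{Ba}, Chapter VIII, \S4), it has
a class $[M,u]\in K_1(C)$, which is the usual one if $M$ is projective. This
class is additive in exact sequences, and $[M,uu']=[M,u]+[M,u']$.

We close with two facts about curves. The first expresses the vanishing of
Brauer groups, due to Tsen and to Witt \cite{Wi}; see (\cite{Se}, Chapter
II, \S3).

\begin{theorem}\label{norm}
Let $L$ be a finite extension of $k(t)$. Suppose that $k$ is algebraically
closed, or that $k=\BR$ and $L$ is not formally real. Then the norm
$L'^*\to L^*$ is onto for every finite separable extension $L'/L$.
\end{theorem}

\begin{proposition}\label{pic}
Let $C$ be a localisation of an affine algebra of dimension $\leq1$ over a
field $L$, and let $m$ be a positive integer invertible in $L$. Every
element of $\Pic C$ becomes an $m$-th power in $\Pic(C\ot_LL')$ for some
finite separable extension $L'/L$.
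\end{proposition}

Indeed, for any affine scheme $Y$ of finite type and dimension $\leq1$ over
a separably closed field, $\Pic(Y)/m$ embeds in the \'etale cohomology group
$H^2(Y,\mu_m)$, which is zero (\cite{Mi}, Chapter VI, Theorem 7.2). The
proposition follows by passing to direct limits.

\section{Main Theorem 1}

To cover both theorems, we let $k$ be algebraically closed or equal to
$\BR$. Put $K=k(t)$. An {\it admissible curve} is a localisation $C$ of an
affine $K$-algebra of dimension $\leq1$ such that, if $k=\BR$, no residue
field of $C$ is formally real. If $y\in C$ lies in no minimal prime, then
$C/yC$ is finite over $K$ and (\ref{norm}) applies to its residue fields.

\begin{lemma}\label{div}
Let $C$ be an admissible curve and let $m$ be a positive integer invertible
in $k$. Then $SK_1(C)=m\,SK_1(C)$.
\end{lemma}

\begin{proof}
Nilpotents do not affect $SK_1$, so let $C$ be reduced. Since $SK_1(C)$ is a
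direct summand of $K_1(C)$, it suffices to show that each $\ms(x,y)$ lies in
$mK_1(C)$. After adding a multiple of $x$ to $y$, we may suppose that $y$ is
a non-zero-divisor. A matrix
$\left(\begin{smallmatrix}x&y\\y'&x'\end{smallmatrix}\right)\in\SL_2(C)$,
acting on columns, preserves $yC\op C$. It acts on this submodule by
$\left(\begin{smallmatrix}x&1\\yy'&x'\end{smallmatrix}\right)\in E_2(C)$ and
on the quotient by $x$. Hence
$$\ms(x,y)=[C/yC,x]=\sum_D\,[D,x],$$
where $D$ runs over the local factors of the finite $K$-algebra $C/yC$.

Fix $D$. By Hensel's lemma, the separable closure of $K$ in the residue
field of $D$ lifts to a field $L$ with $K\subset L\subset D$. We have
$D^*=L^*(D^*)^m$: this holds in the residue field, which is purely
inseparable over $L$, and $m$-th roots of units lift to $D$. So it is enough
to treat $[D,u]$ with $u\in L^*$.

Write $C_L=C\ot_KL$, and let $J$ be the kernel of the multiplication map
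from $C_L$ onto $D$. As $L/K$ is separable, $D$ is a direct factor of
$D\ot_KL$, and hence of $C_L/yC_L$. Thus $J$ is locally generated by $y$ or
by $1$, and so it is invertible. By (\ref{pic}) and (\ref{norm}), there are
a finite separable extension $L'/L$, an invertible $C_{L'}$-module $H$ and
$u'\in L'^*$ with
$$J\ot_LL'\simeq H^{\ot m},\qquad N_{L'/L}(u')=u.$$
Viewing invertible $C_{L'}$-modules as projective $C$-modules, define
$$\theta:\Pic C_{L'}\to K_1(C),\qquad \theta(I)=[C_{L'},u']-[I,u'].$$
This is a homomorphism, because $I\op I'\simeq C_{L'}\op(I\ot I')$ by
Serre's theorem. The matrix of $u'$ in an $L$-basis of $L'$ is
${\rm diag}(u,1,\ldots,1)$ times a product of elementary matrices. Hence
$[N\ot_LL',u']=[N,u]$ for $N=C_L$ and for $N=J$. Therefore
$$[D,u]=[C_L,u]-[J,u]=\theta(J\ot_LL')=m\,\theta(H),$$
as required.
\end{proof}

Unimodular rows will be studied in the following setting.

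\begin{quote}
$(*)$ \ $d\geq2$ is an integer with $d!\neq0$ in $k$; $R$ is an affine
$k$-algebra of dimension $\leq d+1$; $g\in R$ is a non-zero-divisor; $A$ is
a finitely generated $R$-subalgebra of $R_g$; $S=1+gR$ and $B=A_S$.
\end{quote}

Here $\dim A=\dim R_g\leq d+1$, so $\dim B/gB\leq d$. A non-zero polynomial
in $g$ over $k$ is the product of a constant, a power of $g$ and an element
of $S$. Hence, via $t\mapsto g$, the ring $B_g=(R_S)_g$ is a localisation of
$R\ot_{k[t]}K$, which is an affine $K$-algebra of dimension $\leq d$.

It follows that $\sr(B)\leq d+1$. Indeed, given
$(a,p)\in\Um(B\op B^{d+1})$, apply (\ref{ee}) over $B/gB$ to make $p$
unimodular modulo $g$, and then over $B$ to the pair $(ga,p)$.

\begin{proposition}\label{row}
In the setting $(*)$, let $v=(a,b_1,\ldots,b_d)\in\Um_{d+1}(B)$, where
$a\in1+gB$ lies in no minimal prime of $B$. If $k=\BR$, assume that no
residue field of $B/aB$ is formally real. Then $v$ is completable.
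\end{proposition}

\begin{proof}
For $i=d,d-1,\ldots,3$ in turn, add to $b_i$ a linear combination of
$b_1,\ldots,b_{i-1}$ so that it avoids the primes minimal over
$(a,b_{i+1},\ldots,b_d)$. Then $\fa=(a,b_3,\ldots,b_d)$ has height
$\geq d-1$. If $\fa=B$, then $v$ is clearly completable. Otherwise, since
$g$ is a unit modulo $a$, the ring $C=B/\fa=B_g/\fa B_g$ is an admissible
curve. Using the group of (\ref{vdk}), define
$$\mu:\Um_2(C)\to\Um_{d+1}(B)/E_{d+1}(B),\qquad
\mu(x,y)=\langle x,y,a,b_3,\ldots,b_d\rangle.$$
This does not depend on the lifts of $x,y$ to $B$, and it is
$E_2(C)$-invariant.

We claim that $\mu$ is a Mennicke symbol. Let $(x,y),(x',y)\in\Um_2(C)$.
After adding a multiple of $xx'$ to $y$, we may suppose that $y$ lies in no
minimal prime of $C$. Then the equation
$$x\alpha^2+x'\beta^2=1$$
has a solution in units $\alpha,\beta$ of the Artinian ring $C/yC$. To see
this, consider it over a residue field $L$ of $C/yC$. It says that $1/x$ is
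a norm from the \'etale algebra $L[T]/(T^2+x'/x)$, so it is solvable, by
(\ref{norm}) if this algebra is a field and trivially if not. A smooth conic
with a point over an infinite field has infinitely many, so there is a
solution with $\alpha\beta\neq0$. These solutions lift to $C/yC$ by Hensel's
lemma, as $2$ is invertible.

Write $\{z\}=\mu(z,y)$ for $z\in(C/yC)^*$. Relations (1), (2) and again (1)
of (\ref{vdk}) give
\begin{align*}
\{x\}+\{x'\}+\{\alpha^2\}+\{\beta^2\}
&=\{x\alpha^2\}+\{x'\beta^2\}\\
&=\{xx'\alpha^2\beta^2\}=\{xx'\}+\{\alpha^2\}+\{\beta^2\}.
\end{align*}
Thus $\{x\}+\{x'\}=\{xx'\}$, which is the claim.

By (\ref{div}) and (\ref{bk}), $\ms(b_1,b_2)=d!\,\ms(x,y)=\ms(x^{d!},y)$ for
some $(x,y)\in\Um_2(C)$, and consequently $\mu(b_1,b_2)=\mu(x^{d!},y)$. So
$v$ lies in the $\GL_{d+1}(B)$-orbit of $(x^{d!},y,a,b_3,\ldots,b_d)$, which
is completable by (\ref{fact}).
\end{proof}

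\begin{corollary}\label{free}
In the setting $(*)$, let $k$ be algebraically closed. Then every
$v\in\Um_{d+1}(B)$ with $v\equiv e$ modulo $g$ is completable.
\end{corollary}

\begin{proof}
Add to the first entry a linear combination of the others so that it avoids
the minimal primes of $B$. It remains in $1+gB$, and (\ref{row}) applies.
\end{proof}

We can now prove Theorem \ref{A}.

\begin{theorem}\label{main1}
Under the hypotheses of $(\ref{A})$, the module $P=(A\op P')/vA$ is extended
from $R$.
\end{theorem}

\begin{proof}
We may suppose that $r\geq1$. Let $d$ be the rank of $Q$, so that we are in
the setting $(*)$. Put $M=B\op(Q\ot_RB)$ and $e=(1,0)\in M$. We shall find
an automorphism of $M$ which takes $e$ to $v$.

The total quotient ring of $R$ is semilocal, so $Q$ becomes free over it.
Hence there is a non-zero-divisor $s\in R$ such that $sQ$ lies in a free
submodule of $Q$ of rank $d$. As $s$ is also a non-zero-divisor in $B$, we
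obtain a free module $F=B^{d+1}$, with first basis vector $e$, such that
$sM\subset F\subset M$.

\smallskip
{\it Step 1. We may assume that $v=e+sgw$ with $w\in F$.}
Let $I=(g,f_1,\ldots,f_r)$. Since the sequence is regular, $\gr_IR$ is a
polynomial ring over $R/I$. Inverting the initial form of $g$ and taking
degree zero gives $A/gA=(R/I)[X_1,\ldots,X_r]$. Also
$\dim R/I\leq n-2<d$. By (\ref{ee}), $Q/IQ$ has a unimodular element, and so
$P'/gP'$ has one, say $q_0$. By (\ref{lindel}), an element of $E(A\op P')$
takes $v$ to $(0,q_0)$ modulo $g$. So we may assume that $v=(a,p)$ with $p$
unimodular modulo $g$.

Now work over $B$. The pair $(ga,p)$ is unimodular, and
$\dim(B/sB)_{ga}<d$ because $\dim B_g\leq d$. By (\ref{ee}), after replacing
$p$ by some $p+gaq$, it is unimodular modulo $s$ as well as modulo $g$, and
hence modulo $s^2g$. Choose a linear form $\varphi$ with
$a'=a+\varphi(p)\equiv1$ modulo $s^2g$. Two elementary automorphisms take
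$(a,p)$ to $(a',(1-a')p)$, which lies in $e+s^2gM\subset e+sgF$.

\smallskip
{\it Step 2. Construction of the automorphism.}
The element $v$ is unimodular in $F$, because $v\equiv e$ modulo $sF$ and
$F_s=M_s$. Put
$$R'=R[X]/(X^2-sX),\qquad A'=A\ot_RR',\qquad B'=B\ot_RR'.$$
As $R'_S$ is finite over $R_S$, its Jacobson radical contains $g$. Hence
$B'=A'_{1+gR'}$, and $R',A',B'$ are again as in $(*)$. The row $e+Xgw$ over
$B'$ specialises to $e$ at $X=0$ and to $v$ at $X=s$. It is unimodular,
since every prime of $B'$ contains $X$ or $X-s$. By (\ref{free}), it is the
first row of some $\sigma(X)\in\GL_{d+1}(B')$.

Let $\tau=\sigma(0)^{-1}\sigma(s)\in\GL_{d+1}(B)$. Then $e\tau=v$, and both
$\tau$ and $\tau^{-1}$ are congruent to the identity modulo $s$. A matrix
$1+sN$ over $B$, acting on $F_s=M_s$, maps $M$ into itself, because
$y(1+sN)=y+(sy)N$ and $sy\in F$ for $y\in M$. So $\tau$ is an automorphism
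of $M$ taking $e$ to $v$.

\smallskip
{\it Step 3. Patching.}
We now have $P\ot_AB=M/vB\simeq M/eB=Q\ot_RB$. Hence there are $h\in S$ and
an isomorphism $\psi:P_h\to Q\ot_RA_h$. Since $gR+hR=R$ and $A_g=R_g$, the
$R_g$-module $P_g$ and the $R_h$-module $Q_h$ glue along $\psi_g$ to a
projective $R$-module $Q_1$. Both $Q_1\ot_RA$ and $P$ are obtained by gluing
$P_g$ and $Q\ot_RA_h$ along $\psi_g$. Therefore $P\simeq Q_1\ot_RA$.
\end{proof}

\section{Main Theorem 2}

In the proof of (\ref{main1}), the hypothesis that $k$ is algebraically
closed entered only through (\ref{free}). Here is the real counterpart of
that corollary. The idea of making the first entry positive is from
\cite{OP}; we do it by an explicit formula.

\begin{lemma}\label{real}
In the setting $(*)$, let $k=\BR$ and suppose that no real maximal ideal of
$R$ contains $g$. Then every $v\in\Um_{d+1}(B)$ with $v\equiv e$ modulo $g$
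is completable.
\end{lemma}

\begin{proof}
Write $v=(a,b_1,\ldots,b_d)$ and $ac+b=1$, with $c\in B$ and
$b\in(b_1,\ldots,b_d)\subset gB$. By the real Nullstellensatz (\cite{BCR},
Section 4.1), $-1$ is a sum of squares in the affine $\BR$-algebra $R/gR$,
since this algebra has no real maximal ideal. Thus $gR$ contains an element
$\rho=1+\sum x_i^2$. Put $z=\rho^N(1+c^2)$, with $N$ so large that
$az\in gR_S$. Then $u=1+az$ is a unit of $R_S$. For a real number
$\lambda>0$, put
$$a_\lambda=ua+(\lambda b-a)b=a^2(c+z)+\lambda b^2.$$
The first expression shows that $a_\lambda\in1+gB$ and that
$(a_\lambda,b_1,\ldots,b_d)$ lies in the $\GL_{d+1}(B)$-orbit of $v$. The
second shows that $a_\lambda>0$ for every ordering of every residue field of
$B$, because $c+z\geq1+c+c^2>0$ and $a,b$ do not both vanish. So no residue
field of $B/a_\lambda B$ is formally real.

A prime containing $a_\lambda$ for two values of $\lambda$ would contain $b$
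and $ua$, which is impossible. Hence some $a_\lambda$ avoids all minimal
primes of $B$, and (\ref{row}) applies.
\end{proof}

\begin{theorem}\label{main2}
Under the hypotheses of $(\ref{B})$, the module $P=(A\op P')/vA$ is extended
from $R$.
\end{theorem}

\begin{proof}
The setting $(*)$ holds with $d$ equal to the rank of $Q$, since
$d\geq n-1$ and the characteristic is $0$. A real maximal ideal of
$R'=R[X]/(X^2-sX)$ contracts to a real maximal ideal of $R$, so it does not
contain $g$. Hence the proof of (\ref{main1}) applies word for word, with
(\ref{real}) in place of (\ref{free}).
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BBR} A. Bak, R. Basu and R. A. Rao, {\it Local-global principle for
transvection groups}, Proc. Amer. Math. Soc. {\bf 138} (2010), 1191--1204.

\bibitem{Ban} S. Banerjee, {\it Zero cycles, Mennicke symbols and
$K_1$-stability of certain real affine algebras}, arXiv:2111.14384.

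\bibitem{Ba} H. Bass, {\it Algebraic $K$-theory}, Benjamin, New York, 1968.

\bibitem{Bh} S. M. Bhatwadekar, {\it A cancellation theorem for projective
modules over affine algebras over $C_1$-fields}, J. Pure Appl. Algebra
{\bf 183} (2003), 17--26.

\bibitem{BS} S. M. Bhatwadekar and Raja Sridharan, {\it The Euler class
group of a Noetherian ring}, Compositio Math. {\bf 122} (2000), 183--222.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\it Real algebraic
geometry}, Springer, Berlin, 1998.

\bibitem{EE} D. Eisenbud and E. G. Evans, {\it Generating modules
efficiently: theorems from algebraic $K$-theory}, J. Algebra {\bf 27}
(1973), 278--305.

\bibitem{Fa} J. Fasel, {\it Mennicke symbols, $K$-cohomology and a
Bass--Kubota theorem}, arXiv:1107.1042.

\bibitem{GR} A. S. Garge and R. A. Rao, {\it A nice group structure on the
orbit space of unimodular rows}, $K$-Theory {\bf 38} (2008), 113--133.

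\bibitem{vdK1} W. van der Kallen, {\it A group structure on certain orbit
sets of unimodular rows}, J. Algebra {\bf 82} (1983), 363--397.

\bibitem{vdK2} W. van der Kallen, {\it A module structure on certain orbit
sets of unimodular rows}, J. Pure Appl. Algebra {\bf 57} (1989), 281--316.

\bibitem{vdK3} W. van der Kallen, {\it From Mennicke symbols to Euler class
groups}, Algebra, arithmetic and geometry (Mumbai, 2000), Tata Inst. Fund.
Res. Stud. Math. {\bf 16} (2002), 341--354; arXiv:math/0010226.

\bibitem{K1} M. K. Keshari, {\it Stability result for projective modules
over blowup rings}, arXiv:math/0411125.

\bibitem{K2} M. K. Keshari, {\it Cancellation problem for projective modules
over affine algebras}, arXiv:0708.2961.

\bibitem{L} H. Lindel, {\it Unimodular elements in projective modules},
J. Algebra {\bf 172} (1995), 301--319.

\bibitem{Mi} J. S. Milne, {\it \'Etale cohomology}, Princeton University
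Press, 1980.

\bibitem{Mu} M. P. Murthy, {\it Cancellation problem for projective modules
over certain affine algebras}, Algebra, arithmetic and geometry (Mumbai,
2000), Tata Inst. Fund. Res. Stud. Math. {\bf 16} (2002), 493--507.

\bibitem{OP} M. Ojanguren and R. Parimala, {\it Projective modules over real
affine algebras}, Math. Ann. {\bf 287} (1990), 181--184.

\bibitem{Se} J.-P. Serre, {\it Galois cohomology}, Springer, Berlin, 1997.

\bibitem{Su1} A. A. Suslin, {\it On stably free modules}, Math. USSR Sbornik
{\bf 31} (1977), 479--491.

\bibitem{Su2} A. A. Suslin, {\it Cancellation over affine varieties},
J. Soviet Math. {\bf 27} (1984), 2974--2980.

\bibitem{Wi} E. Witt, {\it Zerlegung reeller algebraischer Funktionen in
Quadrate. Schiefk\"orper \"uber reellem Funktionenk\"orper}, J. Reine Angew.
Math. {\bf 171} (1934), 4--11.

\end{thebibliography}
}

\end{document}
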